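# Resolution Lower Bounds Without Adversaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct 6-CNF formulas that require exponential-size resolution refutations, although a random linear-size derivation catches every adversary with probability 9/10. Khaniki, Pich, and Sokolov (CCC 2026) asked whether, under a standard complexity assumption, some proof complexity lower bound admits no efficient adversary. Our answer needs no assumption and also excludes computationally unbounded adversaries. It rests on a new lifting construction (*veto formulas*), which we analyse by treating the wide clauses of a refutation as pigeons.

## 1 Introduction

An *adversary argument* proves a lower bound by walking through an alleged refutation of a formula $\Phi$. The adversary starts at the final contradiction. At each step he is shown the premises of the current line and moves to one of them. He is *caught* if he arrives at a clause of $\Phi$, and he *escapes* if he arrives at an initial clause outside $\Phi$. If a randomised adversary usually escapes from every short alleged refutation, then $\Phi$ has no short refutation.

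Khaniki, Pich, and Sokolov [KPS26] proposed efficient adversaries as a counterpart of natural proofs in proof complexity. They constructed such adversaries for major lower bounds against resolution, $\mathrm{Res}(k)$, and constant-depth Frege, and gave conditional obstacles for Extended Frege. The force of this barrier depends on whether every lower bound can be given an adversary. They asked [KPS26, §1.3] whether one can show, at least under a standard assumption, that some lower bound has no efficient adversary.

We show that this happens already for resolution. A *pseudo-proof* of $\Phi$ with error $\varepsilon$ is a distribution over alleged resolution refutations from which every adversary escapes with probability at most $\varepsilon$. (See Section 3.1 for the formal definition.) Size always means the number of lines.

**Theorem 1 (Main result).** *For infinitely many $\nu$ there is an unsatisfiable $\nu$-variate 6-CNF formula $\Phi$ such that:*

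*(i) $\Phi$ has a pseudo-proof of size $O(\nu)$ and error $1/10$, which does not use weakening.*

*(ii) Every resolution refutation of $\Phi$ has size $\exp(\Omega(\nu^{1/16}))$.*

By averaging, every randomised adversary is caught with probability at least $9/10$ by some fixed derivation of linear size. So adversaries cannot certify even a superlinear lower bound for $\Phi$, whatever their running time.

An adversary who reads the entire derivation can simply walk to a wrong initial clause, so his view has to be limited somehow. The separation does not depend on limiting it to one inference. An adversary has *lookahead* $h$ if he sees everything within $h$ steps of the current line.

**Theorem 2 (Robust version).** *For all $h,r\ge1$, the formula $\Phi$ of Theorem 1 has a pseudo-proof (with weakening) of size $O(hr\nu)$ and error $10^{-r}$ against adversaries with lookahead $h$.*

To our knowledge, no superpolynomial gap between resolution proofs and pseudo-proofs was known, even conditionally. We have not optimised the exponent $1/16$, but it cannot exceed $1/2$ (Appendix A). Our results concern resolution. They leave open whether the lower bounds for cutting planes and for the functional weak pigeonhole principle have efficient adversaries, two further questions of [KPS26].

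### 1.1 New technique: Veto formulas

Consider a game with $n$ rounds. In round $t$ the adversary *vetoes* a number $i_t\in[N]$, and the prover must answer with some $j_t\in[N]\setminus\{i_t\}$. She may forget the vetoes, but she must remember her answers.

A prover who always succeeds needs at least two possible answers in every situation. She therefore has at least $2^n$ final memory states. A prover who fixes random answers in advance has only one. She fails with probability at most $n/N$, even though the adversary sees all her past answers.

**CNF encoding with copies.** To make the prover remember her answers, we start with a 3-CNF formula $F$ that has short refutations but no narrow ones. We replace each of its $n$ variables by $N$ copies, together with a pointer that vetoes one copy. A vetoed copy need not have a value. The clauses of $F$ are imposed on all combinations of copies. The resulting *veto formula* $\mathrm{Veto}_N(F)$ is defined in Section 2. Once the prover holds one unvetoed copy of each variable, she can run the short refutation of $F$.

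**Proof overview.** Pseudo-proofs of the veto formula inherit the *size* of refuting $F$. Real refutations pay exponentially for the *width* $w(F)$. We prove these two statements in Sections 3 and 4.

**Theorem 3.** *Let $F$ be an $n$-variate 3-CNF formula with a resolution refutation of size $s$, and let $N\ge2$ and $h,r\ge1$. Then $\mathrm{Veto}_N(F)$ has a pseudo-proof of size at most $r\,(6s+4n+(h+2)nN)$ and error $(n/N)^r$ against lookahead $h$. For $h=r=1$ it does not use weakening.*

**Theorem 4.** *For every unsatisfiable 3-CNF formula $F$ and every $N\ge2$, resolution refutations of $\mathrm{Veto}_N(F)$ have size $2^{\Omega(w(F)^{1/4})}$. The implied constant is absolute.*

A random veto hits a given copy with probability only $1/N$, so Theorem 4 cannot be proved by vetoing at random. We instead read the refutation first. Each line that remembers many copies becomes a *pigeon*, and the pointers that could veto those copies become its *holes*. There are too many pigeons to serve at once, but at any line only a few need attention. This lets us walk through the refutation while avoiding all wide lines, which contradicts the width lower bound for $F$.

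The pigeons depend on the whole refutation. This is why the walk is not an adversary argument.

### 1.2 Related work: Games and constructive lower bounds

Games between a prover and an adversary characterise Frege size [PB94], resolution size [Pud00], and resolution width [AD08]. In these characterisations the prover must always win. Theorem 1 shows that the resolution size game changes exponentially if she may lose with small probability.

Random resolution [PT19] also uses random derivations with extra initial clauses, and it can be exponentially shorter than resolution. There the derivation only has to work against each fixed assignment, whereas our adversary is adaptive. For example, random 3-CNFs of large constant density have short random resolution refutations. They require linear width [BW01], so by Appendix A they have no short pseudo-proofs.

Other notions of constructivity come from refuter problems and bounded arithmetic [LLR26, AdRKR26]. These allow access to arbitrary parts of the alleged refutation, and our theorems do not address them.

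### 1.3 Related work: The weak pigeonhole principle

With sufficiently many pigeons, the pigeonhole principle with $n$ holes has resolution refutations of size $2^{O(\sqrt{n\log n})}$ [BP97]. Raz [Raz04] proved a lower bound of $2^{n^{\Omega(1)}}$ for any number of pigeons. Razborov [Razb01, Razb04] simplified and strengthened it with the pseudo-width method.

Our Lemma 7 is a version of Razborov's pigeon filter lemma. The random sets of holes in Lemma 8 also follow his argument. We give full proofs of both. When the pigeons are fixed by the formula, the pigeonhole lower bound has an efficient adversary [KPS26]. What is new here is taking the pigeons from the refutation and combining their treatment with a width game for $F$.

Guarded copies of variables are familiar from relativised formulas [DR03]. Substituting two variables for one and then fixing one of them at random is also standard; see [Ben09].

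## 2 Veto Formulas

### 2.1 Resolution and width

Clauses are sets of literals. The resolution rule derives $A\lor B$ from $A\lor x$ and $B\lor\neg x$, where $x$ is called the *pivot*. The weakening rule derives any superset of a clause. A refutation of $G$ derives the empty clause $\bot$ from clauses of $G$. We write $w(G)$ for the least $w$ such that $G$ has a refutation in which every clause has at most $w$ literals.

Let $G$ be a $k$-CNF formula and let $k\le w<w(G)$. A partial assignment is *safe* (for $G$ and $w$) if it falsifies no clause derivable from $G$ in width $w$.

**Lemma 5 ([AD08]).** *The empty assignment is safe, and so is every sub-assignment of a safe assignment. A safe assignment falsifies no clause of $G$. If a safe $\alpha$ assigns at most $w$ variables, then it extends safely to any one further variable.*

*Proof.* Only the last claim needs an argument. Suppose that both extensions of $\alpha$ to $x$ falsify clauses derivable in width $w$. Since $\alpha$ is safe, one of these clauses contains $x$ and the other contains $\neg x$. Their resolvent is falsified by $\alpha$, so it has at most $w$ literals. This contradicts the safety of $\alpha$. ∎

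### 2.2 CNF encoding

Let $F$ be a 3-CNF formula over $z_1,\dots,z_n$ with no tautological clauses, and let $N\ge2$. For each $t\in[n]$, *block* $t$ consists of:

- *pointer variables* $y_{t,1},\dots,y_{t,N-1}$;
- *guards* $g_{t,j}$ for $j\in[N]$;
- *value variables* $u^1_{t,j,b}$ and $u^2_{t,j,b}$ for $j\in[N]$ and $b\in\{0,1\}$, which we call *twins*.

Copy $j$ of $z_t$ *claims* the value $b$ if both of these twins are true. Define the clauses
$$T_{t,1}=y_{t,1},\qquad T_{t,i}=\neg y_{t,i-1}\lor y_{t,i}\quad(1<i<N),\qquad T_{t,N}=\neg y_{t,N-1}.$$
Every assignment falsifies some $T_{t,i}$, which we read as a veto of copy $i$.

Let $C$ be a non-tautological clause over the $z_t$, and let $\alpha$ be the assignment to its variables that falsifies it. For $\mathbf j\in[N]^n$ put
$$C[\mathbf j]=\bigvee_{t\,:\,z_t\text{ occurs in }C}\bigl(\neg u^1_{t,j_t,\alpha(t)}\lor\neg u^2_{t,j_t,\alpha(t)}\bigr).$$
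The formula $\mathrm{Veto}_N(F)$ has the following axioms.

- **(A1)** *A veto spares the other copies:* $T_{t,i}\lor g_{t,j}$ for all $t$ and all $i\ne j$.
- **(A2)** *A guarded copy claims a value:* $\neg g_{t,j}\lor u^e_{t,j,0}\lor u^f_{t,j,1}$ for all $t,j$ and $e,f\in\{1,2\}$.
- **(A3)** *Claimed values satisfy $F$:* $C[\mathbf j]$ for all $C\in F$ and $\mathbf j\in[N]^n$.

Each axiom in (A3) depends on at most three coordinates of $\mathbf j$. Hence $\mathrm{Veto}_N(F)$ is a 6-CNF formula with $n(6N-1)$ variables and $O(nN^2+|F|N^3)$ clauses.

If $F$ is unsatisfiable, so is $\mathrm{Veto}_N(F)$. Indeed, (A1) forces a true guard in every block, (A2) makes that copy claim a value, and these values violate (A3).

## 3 Upper Bound

This section proves Theorem 3.

### 3.1 Adversaries and pseudo-proofs

A *candidate* is a resolution refutation of an arbitrary set of clauses. We view it as a dag with root $\bot$ and with edges from each line to its premises. A leaf whose clause is not in $\Phi$ is a *gap*.

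An *adversary with lookahead $h$* is a randomised rule for walking from the root to a leaf. At each line he sees the labelled part of the dag that is reachable in at most $h$ steps. His next move may depend arbitrarily on $\Phi$, on his coins, and on everything he has seen. He *escapes* if he ends at a gap. By default $h=1$.

A *pseudo-proof* of size $s$ and error $\varepsilon$ is a distribution over candidates of size at most $s$ from which every adversary escapes with probability at most $\varepsilon$. The adversary may depend on the distribution. If $\varepsilon<1$, then $\Phi$ is unsatisfiable, because an adversary with a satisfying assignment escapes by following false lines.

In the game described in [KPS26, §1.1], the adversary gives truth values to the premises he is shown. He must give $0$ to $\bot$, $1$ to the clauses of $\Phi$, and $0$ to some premise of the current line. The play then continues at a premise of value $0$. Moving to the first such premise defines a walk in our sense, and this walk escapes whenever the original adversary stays consistent. Thus our pseudo-proofs catch the adversaries of [KPS26]. The term "pseudo-proof" comes from that paper, where only efficient adversaries have to be caught.

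### 3.2 The random derivation

Fix a refutation of $F$ of size at most $s$. We may assume that it has no weakenings and no tautologies. After renaming, its pivots are $z_1,\dots,z_{n'}$ for some $n'\le n$. Choose $\mathbf j\in[N]^n$ uniformly at random and put
$$D_t=\neg g_{1,j_1}\lor\dots\lor\neg g_{t,j_t},\qquad D_0=\bot.$$
We first derive $D_{n'}$ from axioms and then remove its literals one at a time.

**Refuting $F$ on the chosen copies.** For each line $C$ of the fixed refutation we derive $C[\mathbf j]\lor\Gamma_C$. Here $\Gamma_C$ is the disjunction of $\neg g_{t,j_t}$ over the pivots $z_t$ used to derive $C$. If $C$ is a leaf, this clause is an axiom (A3).

Suppose that $C$ comes from $A\lor z_t$ and $B\lor\neg z_t$. Omitting the subscripts $t,j_t$, the clauses already derived have the form
$$A^*\lor\neg u^1_0\lor\neg u^2_0\qquad\text{and}\qquad B^*\lor\neg u^1_1\lor\neg u^2_1,$$
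where $A^*$ and $B^*$ contain no value variable of block $t$. For each $f\in\{1,2\}$, two resolutions with (A2) turn the first clause into $A^*\lor\neg g\lor u^f_1$. Resolving the second clause with these two results in turn gives
$$A^*\lor B^*\lor\neg g=C[\mathbf j]\lor\Gamma_C.$$
This takes six steps. Counting at most $4n$ leaves from (A2), we obtain $D_{n'}$ within $6s+4n$ lines.

**Stage $t$: from $D_t$ to $D_{t-1}$.** For every $i\in[N]$:

1. Introduce the leaf $P_{t,i}=T_{t,i}\lor g_{t,j_t}$.
2. Resolve $P_{t,i}$ with $D_t$ to obtain $D_{t-1}\lor T_{t,i}$.
3. Repeat this clause along a chain of $h-1$ trivial weakenings. Call the last copy *entry $(t,i)$*.

Then resolve the $N$ entries in order on $y_{t,1},\dots,y_{t,N-1}$. The result is $D_{t-1}$.

A stage adds fewer than $(h+2)N$ lines. The leaf $P_{t,i}$ is an axiom (A1) unless $i=j_t$, so the only gaps are the leaves $P_{t,j_t}$.

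**Catching the adversary.** The adversary meets the stages in the order $1,2,\dots,n'$. From $D_{t-1}$ he walks to exactly one entry $(t,i_t)$, and from there to $P_{t,i_t}$ or to $D_t$. He can escape only if $i_t=j_t$ for some $t$.

The shape of the dag does not depend on $\mathbf j$. The only labels that depend on $j_t,\dots,j_n$ are those of the leaves $P_{t,i}$, of $D_t$, and of lines reachable from $D_t$. All of these are at distance at least $h+1$ from every line that he visits before entry $(t,i_t)$.

Hence his coins and $j_1,\dots,j_{t-1}$ determine whether he reaches stage $t$, and if so they determine $i_t$. It follows that $\Pr[i_t=j_t]\le1/N$. A union bound gives error $n/N$, which proves Theorem 3 for $r=1$.

### 3.3 Repetition

Take $r$ copies of this derivation, with independent vectors $\mathbf j^{(1)},\dots,\mathbf j^{(r)}$. For $c<r$, derive each gap of copy $c$ by weakening from the root $\bot$ of copy $c+1$. To escape, the adversary must choose $i_t=j^{(c)}_t$ for some $t$ in every copy $c$.

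All paths into copy $c$ pass through its root. Every line whose label or outgoing edges depend on $\mathbf j^{(c)}$ is more than $h$ steps from that root. So $\mathbf j^{(c)}$ is still uniform, conditioned on the adversary's coins and on his history up to arriving there.

The argument above now applies to copy $c$. He leaves it through one of its former gaps with conditional probability at most $n/N$. The total error is therefore at most $(n/N)^r$, which completes the proof of Theorem 3. ∎

## 4 Lower Bound

This section proves Theorem 4. Fix a refutation $\Pi$ of $\mathrm{Veto}_N(F)$ with $S$ lines, possibly using weakening. Throughout, "line" means a line of $\Pi$. Set
$$L=\max\{4,\lceil\log_2S\rceil\},\qquad\delta=32L^3,\qquad W=(L+1)\delta.$$
We will show that
$$w(F)\le W+L\le41L^4, \tag{1}$$
which implies the theorem.

Section 4.1 describes the assignments we use. Section 4.2 selects the pigeons, and Section 4.3 shows how to serve them. Section 4.4 walks through $\Pi$.

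### 4.1 Configurations

From each pair of twins we choose one to be *pinned*; it will always be true. The other is *live* and is denoted $u_{t,j,b}$.

Make these choices independently and uniformly. A line with positive value literals in more than $L$ blocks has no positive pinned literal with probability at most $2^{-L-1}$. Since $S\le2^L$, we can fix the choices so that every such line has a positive pinned literal.

A *configuration* is a pair $(p,a)\in[N]^n\times\{0,1\}^n$. It defines the assignment in which all pinned variables are true and
$$y_{t,i}=1\iff i<p_t,\qquad g_{t,j}=1\iff j\ne p_t,\qquad u_{t,j,b}=1\iff(j\ne p_t\text{ and }b=a_t).$$
In words, copy $p_t$ is vetoed and all other copies claim $a_t$. Every configuration satisfies (A1) and (A2).

For a line $C$, let $V^+(C)$ be the set of blocks in which $C$ has a positive live literal. Define $V^-(C)$ in the same way for negative live literals, and let $V(C)=V^+(C)\cup V^-(C)$. The truth value of $C$ does not depend on $a_t$ for $t\notin V(C)$. By our choice of pinned variables,
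$$|V^+(C)|\le L\quad\text{whenever some configuration falsifies }C. \tag{2}$$

Let $J_t(C)$ be the set of $j\in[N]$ for which $C$ contains at least one of the following:

- a pointer or guard literal of block $t$ that is true when $p_t=j$;
- a live literal $\neg u_{t,j,b}$ for some $b$.

**Lemma 6.** *Let $C$ be a line and $(p,a)$ a configuration.*

*(a) If $p_t\in J_t(C)$ for some $t$, then $(p,a)$ satisfies $C$.*

*(b) Suppose that $(p,a)$ falsifies $C$, that $t\notin V^+(C)$, and that $j\notin J_t(C)$. Then $C$ stays false when $p_t$ is changed to $j$.*

*Proof.* Part (a) follows from the definition, since the live variables of a vetoed copy are false.

For (b), only the unpinned literals of block $t$ can change. The pointer and guard literals are false after the change, because $j\notin J_t(C)$. There is no positive live literal in block $t$. Finally, consider a live literal $\neg u_{t,j',b}$ of $C$. It was false, so $b=a_t$. Also $j'\in J_t(C)$, so $j'\ne j$. Hence it stays false. ∎

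### 4.2 Pigeons

A *pigeon* is a line $D$ with $|V^-(D)|\ge W$. For each pigeon fix a set $H_D\subseteq V^-(D)$ of exactly $W$ *holes*. For each $t\in H_D$ fix an index $j_D(t)$ such that $D$ contains $\neg u_{t,j_D(t),b}$ for some $b$. For any line $C$ define
$$E_D(C)=\{t\in H_D: j_D(t)\in J_t(C)\},\qquad\lambda_D(C)=\bigl\lfloor|E_D(C)|/\delta\bigr\rfloor.$$
Then $0\le\lambda_D(C)\le L+1$, with $\lambda_D(\bot)=0$ and $\lambda_D(D)=L+1$.

Each pigeon will receive a threshold $\tau_D\in\{2,\dots,L+1\}$. We call a line $C$

- *$D$-full* if $\lambda_D(C)\ge\tau_D$;
- *$D$-heavy* if $\lambda_D(C)\ge\tau_D-1$;
- *full* if it is $D$-full for some pigeon $D$.

Whatever the thresholds are, $\bot$ is not $D$-heavy for any $D$, and every pigeon is full.

**Lemma 7 (Filter Lemma; after [Razb01]).** *The thresholds can be chosen so that every line that is not full is $D$-heavy for at most $L+2$ pigeons $D$.*

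*Proof.* Choose the thresholds independently, with $\Pr[\tau_D\le i]=2^{i-L-1}$ for $2\le i\le L+1$.

Fix a line $C$. Let $q_D$ be the probability that $C$ is $D$-full, and let $q'_D$ be the probability that it is $D$-heavy but not $D$-full. Then
$$q'_D=\Pr[\tau_D=\lambda_D(C)+1]=\begin{cases}0&\text{if }\lambda_D(C)\in\{0,L+1\},\\ 2^{1-L}&\text{if }\lambda_D(C)=1,\\ q_D&\text{if }2\le\lambda_D(C)\le L.\end{cases}$$
In all cases $q'_D\le q_D+2^{1-L}$.

Let $K$ be the number of pigeons $D$ for which $C$ is $D$-heavy. There are at most $2^L$ pigeons, so independence gives
$$\mathbb E\bigl[2^K\cdot\mathbf 1[C\text{ is not full}]\bigr]=\prod_D(1-q_D+q'_D)\le(1+2^{1-L})^{2^L}\le\exp(2)<8.$$
By Markov's inequality, the probability that $C$ is not full and $K\ge L+3$ is less than $2^{-L}$. A union bound over the lines finishes the proof. ∎

We fix such thresholds from now on.

### 4.3 Shields

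A *$D$-shield* is a set $M\subseteq H_D$ of size at most $3L^2$ that intersects $E_D(A)$ for every $D$-full line $A$. It is *active* in $(p,a)$ if $p_t=j_D(t)$ for all $t\in M$. By Lemma 6(a),
$$\text{a configuration with an active $D$-shield satisfies every $D$-full line.} \tag{3}$$

The gap between heavy and full leaves room to choose a shield.

**Lemma 8 (Shield Lemma).** *Suppose that the line $C$ is not $D$-heavy, and let $X\subseteq[n]$ have size at most $\delta/2$. Then some $D$-shield is disjoint from $E_D(C)\cup X$.*

*Proof.* We have $|E_D(C)|<(\tau_D-1)\delta$, while $|E_D(A)|\ge\tau_D\delta$ for every $D$-full line $A$. So $E_D(A)\setminus(E_D(C)\cup X)$ has at least $\delta/2$ elements. This is at least a $1/(2L+2)$ fraction of $H_D$.

Sample $3L^2$ elements of $H_D$ independently and uniformly. They all miss this set with probability at most
$$\exp\bigl(-3L^2/(2L+2)\bigr)\le\exp(-L)<2^{-L}.$$
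Hence some sample meets this set for every $D$-full line $A$. Its elements outside $E_D(C)\cup X$ form the required shield. ∎

### 4.4 Proof of Theorem 4

Suppose for contradiction that $w(F)>W+L$. Below, "safe" refers to $F$ and width $W+L$, and we view $a$ as an assignment to $z_1,\dots,z_n$.

We walk from the root of $\Pi$ to a leaf. At the current line $C$ we hold a configuration $(p,a)$ and some shields, subject to three invariants.

- **(I1)** The configuration falsifies $C$, and $C$ is not full.
- **(I2)** We hold one active $D$-shield for each $D$ such that $C$ is $D$-heavy, and no other shields.
- **(I3)** The restriction of $a$ to $V(C)$ is safe.

At the root these hold for any configuration, with no shields. Suppose that they hold at a line $C$ that is not a leaf. We move to a premise in three steps.

**Step 1: Choose a value for the pivot's block.** Since $C$ is not full, it is not a pigeon, so $|V^-(C)|<W$. Together with (2), this gives $|V(C)|<W+L$.

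If $C$ is obtained by weakening, put $U=V(C)$. Otherwise let $t_0$ be the block of the pivot and put $U=V(C)\cup\{t_0\}$. If $t_0\notin V(C)$, use Lemma 5 to reset $a_{t_0}$ so that $a|_U$ is safe. This keeps $C$ false. It also keeps the shields active, since activity depends only on $p$.

In all cases $a|_U$ is now safe, and $V(A)\subseteq U$ for each premise $A$ of $C$.

**Step 2: Shield the premises.** Form a list of pigeons as follows.

- For each full premise $A$, list one pigeon $D$ such that $A$ is $D$-full.
- For each other premise $A$, list all pigeons $D$ such that $A$ is $D$-heavy.

By the Filter Lemma the list has at most $2(L+2)$ members, and we currently hold at most $L+2$ shields.

Process the listed pigeons for which we hold no shield, one at a time. Let $D$ be the next one. By (I2), $C$ is not $D$-heavy. Let $X$ be the union of $V^+(C)$ and all shields held so far. Then
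$$|X|\le L+3(L+2)\cdot3L^2\le16L^3=\delta/2.$$
The Shield Lemma gives a $D$-shield $M$ disjoint from $E_D(C)\cup X$. Add it to our shields and set $p_t=j_D(t)$ for each $t\in M$.

The earlier shields stay active, since $M$ avoids them. Each $t\in M$ has $t\notin V^+(C)$ and $j_D(t)\notin J_t(C)$. So $C$ stays false, by Lemma 6(b) applied to one block at a time.

**Step 3: Move.** The configuration falsifies $C$, so it falsifies some premise $A$. If $A$ were full, Step 2 would have provided an active $D$-shield for a pigeon $D$ such that $A$ is $D$-full. Then $A$ would be true by (3). Hence $A$ is not full, and (I1) holds at $A$.

Step 2 provided an active shield for every $D$ such that $A$ is $D$-heavy. We discard the other shields, leaving the configuration unchanged, and obtain (I2). Finally, (I3) holds because $V(A)\subseteq U$ and Step 2 did not change $a$.

**The end of the walk.** We eventually reach an axiom $C$ for which the invariants hold. Configurations satisfy (A1) and (A2), so $C=B[\mathbf j]$ for some $B\in F$ and some $\mathbf j$. The set $V(C)$ consists of the indices of the variables of $B$. Since $C$ is false, $a$ falsifies $B$. This contradicts (I3), and so proves (1) and Theorem 4. ∎

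## 5 Proofs of Theorems 1 and 2

It remains to choose a formula with short refutations and large width. The ordering principle is the standard example.

**Theorem 9 (Bonet and Galesi [BG01]).** *There are unsatisfiable 3-CNF formulas $F_m$ with $\Theta(m^2)$ variables and $O(m^3)$ clauses that have resolution refutations of size $O(m^3)$ and satisfy $w(F_m)=\Omega(m)$.*

*Proof of Theorems 1 and 2.* Let $n$ be the number of variables of $F_m$. Set $N=10n$ and $\Phi=\mathrm{Veto}_N(F_m)$. This is an unsatisfiable 6-CNF formula with $\nu=\Theta(nN)=\Theta(m^4)$ variables.

Theorem 3 gives a pseudo-proof of size
$$O\bigl(r(m^3+hnN)\bigr)=O(hr\nu)$$
and error $10^{-r}$ against lookahead $h$. This proves Theorem 2, and the case $h=r=1$ is Theorem 1(i).

By Theorem 4, every resolution refutation of $\Phi$ has size $2^{\Omega(m^{1/4})}=\exp(\Omega(\nu^{1/16}))$. This is Theorem 1(ii). ∎

## Appendix A: Limits of the Separation

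We check that the size–width argument of Ben-Sasson and Wigderson [BW01] applies to pseudo-proofs when clauses are counted in expectation.

**Proposition 10.** *If a $\nu$-variate $k$-CNF formula $\Phi$ has a pseudo-proof of size $s$ and error $1/2$, then $w(\Phi)\le2d$, where $d=\max\{k,\lceil\sqrt{2\nu\ln(4s)}\,\rceil\}$.*

For constant $k$ and polynomial $s$, this gives a refutation of size $\exp(O(\sqrt\nu\,\log^{3/2}\nu))$. Hence the exponent in Theorem 1(ii) cannot exceed $1/2$.

*Proof.* The formula is unsatisfiable, so we may assume $d<\nu$. For a partial assignment $\rho$, call a line *$\rho$-fat* if $\rho$ does not satisfy it and leaves more than $d$ of its literals unassigned. Let $f(\rho)$ be the expected number of $\rho$-fat lines in the pseudo-proof.

We first show that
$$f(\rho)<1/2\quad\Longrightarrow\quad w(\Phi|_\rho)\le d. \tag{4}$$
Suppose that $w(\Phi|_\rho)>d$. Consider an adversary who keeps an assignment $\alpha$ to the variables of the current line that $\rho$ leaves unassigned. He keeps $\alpha$ safe for $\Phi|_\rho$ and width $d$, and ensures that $\rho\cup\alpha$ falsifies the line.

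At a line that is not fat, he extends $\alpha$ to the pivot if necessary (Lemma 5), moves to a falsified premise, and forgets the other variables. If the candidate has no fat line, he reaches a leaf in this way. That leaf is a gap, because $\alpha$ is safe. He thus escapes with probability at least $1-f(\rho)$, so $f(\rho)\ge1/2$. This proves (4).

Let $\gamma=1-d/(2\nu)$. We claim that for every integer $b\ge0$,
$$f(\rho)\gamma^b<1/2\quad\Longrightarrow\quad w(\Phi|_\rho)\le d+b.$$
We use induction on the number of unassigned variables. If $f(\rho)<1/2$, which includes the case that all variables are assigned, then (4) applies.

Otherwise $b\ge1$. By averaging, some unassigned literal $\ell$ occurs in at least $df(\rho)/(2\nu)$ fat lines in expectation. Therefore
$$f(\rho\cup\{\ell=1\})\le\gamma f(\rho)\qquad\text{and}\qquad f(\rho\cup\{\ell=0\})\le f(\rho).$$
By induction, the two restricted formulas have refutations of width at most $d+b-1$ and $d+b$, respectively. The claim now follows from the inequality
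$$w(G)\le\max\{k,\ w(G|_{\ell=1})+1,\ w(G|_{\ell=0})\},$$
which holds for every unsatisfiable $k$-CNF formula $G$ [BW01, §3].

Finally, take $\rho$ empty and $b=d$. Then $f(\rho)\gamma^d\le s\exp(-d^2/(2\nu))\le1/4$, so $w(\Phi)\le2d$. ∎
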